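\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\X}{\mathbf{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hbeta}{\hat\beta}
\newcommand{\hr}{\hat r}
\newcommand{\hu}{\hat u}
\newcommand{\bPhi}{\bar\Phi}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

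\title{Sharp deviation bounds for the prediction error\\ of convex regularized least-squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prediction error $\hr$ of a convex regularized least-squares estimator maximizes a random concave function. The maximizer $t_f$ of the expectation of this function serves as a deterministic proxy for $\hr$. Under Gaussian noise of level $\sigma$, existing results locate $\hr$ within $O(\sqrt{\sigma t_f}+\sigma)$ of $t_f$.

We show that the distance is $O(\sigma)$ and obtain the optimal form of the bound: for every design, target vector and convex penalty, $|\hr-t_f|$ is dominated by $|N(0,\sigma^2)|$ in the increasing convex order. In particular $\E(\hr-t_f)^2\le\sigma^2$. The median and the mean of $\hr$ lie within $\sigma/\sqrt3$ of $t_f$.

For an arbitrary noise distribution, $\E(\hr-t_f)^2$ is at most the largest variance of a 1-Lipschitz function of the noise, and some penalty attains this bound up to an absolute factor. For Rademacher noise, deviations of order $\sqrt{t_f}$ do occur.
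\end{abstract}

\section{Introduction}

Consider observations
\begin{equation}
    y=\X\beta^*+\eps,
\end{equation}
with a fixed design $\X\in\R^{n\times p}$, a target vector $\beta^*\in\R^p$ and a random vector $\eps$ such that $\E\|\eps\|^2<+\infty$. Here $\|\cdot\|$ denotes the Euclidean norm. Our object of study is the prediction error $\hr\coloneqq\|\X(\hbeta-\beta^*)\|$ of the estimator
\begin{equation}
    \label{hbeta}
    \hbeta\in\argmin_{\beta\in\R^p}\ \|\X\beta-y\|^2+2h(\beta).
\end{equation}
The following assumption is in force throughout.

\begin{assumption}
    \label{assum}
    The function $h:\R^p\to[0,+\infty]$ is convex and not identically $+\infty$, and the minimum in \eqref{hbeta} is attained for every $y\in\R^n$.
\end{assumption}

It covers norm penalties such as the Lasso, Ridge regression, and least-squares over a closed convex set with closed image under $\X$. For $t\ge0$ and $\xi\in\R^n$, let
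\begin{equation}
    \label{def-F}
    F(t,\xi)\coloneqq\sup_{\beta:\|\X(\beta-\beta^*)\|\le t}\Big(\xi^T\X(\beta-\beta^*)-h(\beta)\Big)-\frac{t^2}2,
    \qquad
    f(t)\coloneqq\E F(t,\eps).
\end{equation}
The prediction error is the maximizer of $F(\cdot,\eps)$. We write $t_f$ for the maximizer of $f$. Any estimate of $t_f$, from above or from below, becomes an estimate of the prediction error at the given $\beta^*$ once the distance between $\hr$ and $t_f$ is controlled. The present paper determines how large this distance can be.

Suppose that $\eps\sim N(0,\sigma^2I_{n\times n})$. Chatterjee \cite{chatterjee} introduced $t_f$ for projections onto convex sets and proved that $|\hr-t_f|$ is at most of order $\sqrt{\sigma t_f}+\sigma$. For general penalties, Bellec \cite[Theorem 5.3]{bellec} proved that the median $m$ and the mean of $\hr$ satisfy
\begin{equation}
    \label{old}
    |\sqrt{t_f}-\sqrt m|\le3.25\sqrt\sigma,
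    \qquad
    |\sqrt{t_f}-\sqrt{\E\hr}|\le4.40\sqrt\sigma,
\end{equation}
which again allows a gap of order $\sqrt{\sigma t_f}$. The strongest result that we know of is due to Pathak \cite[Theorem 1.8]{pathak}. For projections onto a convex set that contains the target, it gives
\begin{equation}
    \label{pathak}
    \E|\hr-t_f|\le C\min\big(t_f,\sqrt{\sigma t_f}\big),
\end{equation}
with $C$ an absolute constant. It also holds for non-Gaussian noise, with $\sigma^2$ replaced by the largest variance of a \emph{convex} 1-Lipschitz function of $\eps$. On the other hand, $\hr$ fluctuates by only $O(\sigma)$ around its own mean or median \cite{vdgw,bt}. These concentration results do not say where the mean or the median is.

We prove that the term $\sqrt{\sigma t_f}$ can be removed. If $Z\sim N(0,1)$, then
\begin{equation}
    \label{intro-main}
    \E\,\Psi(|\hr-t_f|)\le\E\,\Psi(\sigma|Z|)
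    \qquad\text{for every convex non-decreasing }\Psi\ge0,
\end{equation}
and the right hand side is the best possible for each $\Psi$. In place of \eqref{old} we obtain $|m-t_f|\le\sigma/\sqrt3$ and $|\E\hr-t_f|\le\sigma/\sqrt\pi$.

Section~\ref{s:root} introduces a signed root of $F$ and shows that it is Lipschitz in the noise. Section~\ref{s:general} deduces a second moment bound for every noise distribution and proves a converse. Section~\ref{s:gaussian} is devoted to Gaussian noise and contains the proof of \eqref{intro-main}. Section~\ref{s:lasso} shows that the one-dimensional Lasso is extremal. We write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.

\section{A Lipschitz counterpart of $F$}
\label{s:root}

This section is deterministic. Set $u_\beta\coloneqq\X(\beta-\beta^*)$ and, for $\xi\in\R^n$,
\[
    Q(\beta,\xi)\coloneqq\xi^Tu_\beta-h(\beta)-\|u_\beta\|^2/2,
    \qquad
    Q^*(\xi)\coloneqq\max_{\beta\in\R^p}Q(\beta,\xi).
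\]
The maximizers of $Q(\cdot,\xi)$ are the solutions of \eqref{hbeta} for $y=\X\beta^*+\xi$. Let $\hbeta(\xi)$ be one of them, and let $\hu(\xi)\coloneqq u_{\hbeta(\xi)}$ and $\hr(\xi)\coloneqq\|\hu(\xi)\|$, so that $\hr=\hr(\eps)$. With $\dom h=\{h<+\infty\}$, define
\[
    I\coloneqq\{t\ge0:\ \|u_\beta\|\le t\text{ for some }\beta\in\dom h\},
    \qquad t_c\coloneqq\inf I.
\]
The set $I$ is a half-line that contains every value of $\hr(\cdot)$. For $t\in I$ the function $F(t,\cdot)$ is finite and $t$-Lipschitz, while $F(t,\cdot)=-\infty$ for $t\notin I$.

\begin{proposition}
    \label{prop:known}
    The following holds for all $\xi\in\R^n$.
    \begin{enumerate}[label=(\roman*)]
        \item For all $\beta$, $\ Q(\beta,\xi)\le Q^*(\xi)-\|u_\beta-\hu(\xi)\|^2/2$.
        \item The maps $\hu(\cdot)$ and $\hr(\cdot)$ are 1-Lipschitz.
        \item The function $t\mapsto F(t,\xi)+t^2/2$ is concave and non-decreasing on $I$. Moreover $F(\hr(\xi),\xi)=Q^*(\xi)$, and $F(t,\xi)\le Q^*(\xi)-(t-\hr(\xi))^2/2$ for all $t\in I$.
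    \end{enumerate}
\end{proposition}

These facts are known. Items (i) and (ii) are classical properties of proximal maps, used in this context in \cite{vdgw,bt}. Item (iii) goes back to \cite{chatterjee} for constraints and to \cite{bellec,chen} for penalties. We recall the short proof.

\begin{proof}
    Let $\beta\in\dom h$ and $\theta\in(0,1)$. Evaluating $Q(\cdot,\xi)$ at $\theta\beta+(1-\theta)\hbeta(\xi)$ and using the convexity of $h$ gives
    \[
        Q^*(\xi)\ge\theta Q(\beta,\xi)+(1-\theta)Q^*(\xi)+\theta(1-\theta)\|u_\beta-\hu(\xi)\|^2/2.
    \]
    Item (i) follows on dividing by $\theta$ and letting $\theta\to0$. Adding (i) for the pairs $(\hbeta(\xi'),\xi)$ and $(\hbeta(\xi),\xi')$ gives $\|\hu(\xi)-\hu(\xi')\|^2\le(\xi-\xi')^T(\hu(\xi)-\hu(\xi'))$, hence (ii).

    The supremum in \eqref{def-F} is that of a concave function of $\beta$ over a constraint that is jointly convex in $(\beta,t)$, so it is concave in $t$. It is clearly non-decreasing. Finally $F(t,\xi)\le Q^*(\xi)$, with equality at $t=\hr(\xi)$, and strong concavity yields the last inequality.
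\end{proof}

The proofs of \eqref{old} compare $F(t,\eps)$ with $f(t)$ at fixed values of $t$. The error in such a comparison is of order $\sigma t$, and strong concavity turns it into an error $\sqrt{\sigma t}$ on the maximizer. We work instead with the gap between $F(s,\xi)$ and the maximum of $F(\cdot,\xi)$, in which most of the fluctuation cancels. For $s\in I$, define
\begin{equation}
    \label{def-W}
    W_s(\xi)\coloneqq\sign\big(\hr(\xi)-s\big)\sqrt{2\big(Q^*(\xi)-F(s,\xi)\big)}.
\end{equation}
This is an analogue of the signed root of the likelihood ratio in parametric inference \cite{bn}. By Proposition~\ref{prop:known}(iii), $|W_s(\xi)|\ge|\hr(\xi)-s|$, and $W_s(\xi)=0$ if and only if $\hr(\xi)=s$. All of our upper bounds rest on the next result.

\begin{proposition}
    \label{prop:lip}
    For every $s\in I$, the function $W_s$ is 1-Lipschitz on $\R^n$.
\end{proposition}
\begin{proof}
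    Fix $\xi,\xi'$ and let $D=\|\xi-\xi'\|$. Since $Q(\beta,\xi')=Q(\beta,\xi)+(\xi'-\xi)^Tu_\beta$, Proposition~\ref{prop:known}(i) and the inequality $Da-a^2/2\le D^2/2$ give
    \begin{equation}
        \label{smooth}
        Q^*(\xi')\le Q^*(\xi)+(\xi'-\xi)^T\hu(\xi)+D^2/2.
    \end{equation}
    Take $\beta\in\dom h$ with $\|u_\beta\|\le s$ and set
    \[
        \delta\coloneqq Q^*(\xi)-\big(\xi^Tu_\beta-h(\beta)-s^2/2\big).
    \]
    Then $\delta\ge Q^*(\xi)-Q(\beta,\xi)\ge\|u_\beta-\hu(\xi)\|^2/2$. The same $\beta$ is admissible in the supremum that defines $F(s,\xi')$. Together with \eqref{smooth}, this yields
    \[
        W_s(\xi')^2\le2\delta+2(\xi'-\xi)^T(\hu(\xi)-u_\beta)+D^2\le(\sqrt{2\delta}+D)^2.
    \]
    The infimum of $2\delta$ over $\beta$ equals $W_s(\xi)^2$. Hence $|W_s|$ is 1-Lipschitz.

    It remains to treat the case where $W_s(\xi)$ and $W_s(\xi')$ have opposite signs. By continuity of $\hr(\cdot)$, some point $\xi''$ of the segment $[\xi,\xi']$ satisfies $\hr(\xi'')=s$, so that $W_s(\xi'')=0$. Thus $|W_s(\xi)|+|W_s(\xi')|\le\|\xi-\xi''\|+\|\xi''-\xi'\|=D$.
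\end{proof}

\section{Bounds for an arbitrary noise distribution}
\label{s:general}

The function $f$ always has a unique maximizer $t_f\in I$; see Lemma~\ref{lemma:existence}. In contrast with \cite{bellec}, we do not require that $t_c\in I$. Define
\[
    \varsigma^2\coloneqq\sup\big\{\Var\chi(\eps):\ \chi:\R^n\to\R\text{ is 1-Lipschitz}\big\}.
\]
This is the spread constant of \cite{abs} for the law of $\eps$. It is finite, and it is at most the Poincar\'e constant of $\eps$. For $\eps\sim N(0,\Sigma)$ it equals the largest eigenvalue of $\Sigma$. Because Poincar\'e inequalities tensorize \cite{ledoux}, it is bounded independently of $n$ for iid uniform or Laplace coordinates.

\subsection{A second moment bound}

\begin{theorem}
    \label{thm:variance}
    For every design, target vector and noise distribution,
    \begin{equation}
        \E(\hr-t_f)^2\le2\Big(\E\max_{t\ge0}F(t,\eps)-\max_{t\ge0}\E F(t,\eps)\Big)\le\varsigma^2.
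    \end{equation}
    In particular, $|\E\hr-t_f|\le\varsigma$ and $|(\E\hr^2)^{1/2}-t_f|\le\varsigma$.
\end{theorem}

The noise need not be centered or symmetric, and its coordinates may be dependent. The second inequality says that exchanging the maximum and the expectation costs at most $\varsigma^2/2$. For Gaussian noise and centrally symmetric constraints, the two terms were compared up to a multiplicative constant in \cite[Section 2]{pz}.

\begin{proof}
    The first inequality is the expectation of Proposition~\ref{prop:known}(iii) at $t=t_f$. For the second, it is enough to find $s\in I$ such that $\E W_s(\eps)=0$. Indeed, Proposition~\ref{prop:lip} then gives
    \[
        2\big(\E Q^*(\eps)-f(t_f)\big)\le2\big(\E Q^*(\eps)-f(s)\big)=\E W_s(\eps)^2=\Var W_s(\eps)\le\varsigma^2.
    \]

    If $\hr=t_c$ almost surely, take $s=t_c$. Assume now that $\PP(\hr>t_c)>0$. For fixed $\xi$, the concave function $F(\cdot,\xi)$ increases up to $\hr(\xi)$ and decreases afterwards. So $s\mapsto W_s(\xi)$ is continuous and non-increasing on $(t_c,+\infty)$, and it tends to $-\infty$ as $s\to+\infty$. Its limit as $s\downarrow t_c$ is positive if $\hr(\xi)>t_c$. If $\hr(\xi)=t_c$ this limit is zero, because the monotonicity in Proposition~\ref{prop:known}(iii) gives $W_s(\xi)^2\le s^2-t_c^2$.

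    Each $W_s(\eps)$ is integrable. By monotone convergence, $s\mapsto\E W_s(\eps)$ is continuous on $(t_c,+\infty)$, positive near $t_c$ and negative for large $s$. It therefore vanishes somewhere.
\end{proof}

\subsection{On the necessity of the spread constant}

Up to an absolute factor, Theorem~\ref{thm:variance} is optimal for each noise distribution.

\begin{theorem}
    \label{thm:converse}
    Let $\X=I_{n\times n}$ and $\beta^*=0$. For every distribution of $\eps$,
    \[
        \varsigma^2/25\le\sup_h\E(\hr-t_f)^2\le\varsigma^2,
    \]
    where $h$ ranges over the penalties that satisfy Assumption~\ref{assum}.
\end{theorem}

The proof realizes a given Lipschitz function as one coordinate of a proximal map. The construction is in the spirit of Minty's correspondence between nonexpansive maps and monotone operators \cite{minty}.

\begin{proof}
    Let $\mathcal G$ be the class of proper lower semicontinuous convex functions on $\R^n$ with bounded domain. For $g\in\mathcal G$, let $P_g(\xi)$ be the minimizer of $\|u-\xi\|^2/2+g(u)$; the map $P_g$ is 1-Lipschitz. Writing $\sd$ for the standard deviation and $e_1$ for the first basis vector, set
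    \[
        S\coloneqq\sup_{g\in\mathcal G}\sd\big(e_1^TP_g(\eps)\big)\le\varsigma.
    \]
    For $a>0$, consider the penalty $h(\beta)=g(\beta-ae_1)-a\beta_1+c$, with the constant $c$ chosen so that $h\ge0$. Then $\hbeta=ae_1+P_g(\eps)$. Since $P_g$ is bounded, $\hr-a\to e_1^TP_g(\eps)$ uniformly as $a\to+\infty$. Hence $\sup_h\E(\hr-t_f)^2\ge\sup_h\Var\hr\ge S^2$, and it suffices to show that $S\ge\varsigma/5$.

    Translating $\eps$ amounts to adding a linear function to $g$, so we may assume that $\E\eps=0$. Taking for $g$ the indicator of a large cube shows that $S\ge(\E\eps_1^2)^{1/2}$.

    Now let $\chi$ be 1-Lipschitz and $R>0$. For $w$ in the set $H\coloneqq\{w:w_1=0,\ \|w\|\le R\}$, define
    \[
        x(w)=\frac{w+\chi(w)e_1}2,\qquad
        \pi(w)=\frac{w-\chi(w)e_1}2,\qquad
        \gamma(w)=\frac{\|w\|^2-\chi(w)^2}8.
    \]
    Expanding the squares gives, for $w,w'\in H$,
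    \begin{equation}
        \label{interp}
        \gamma(w')-\gamma(w)-\pi(w)^T\big(x(w')-x(w)\big)=\frac{\|w'-w\|^2-(\chi(w')-\chi(w))^2}8\ge0.
    \end{equation}
    Let $g(u)=\max_{w\in H}\{\gamma(w)+\pi(w)^T(u-x(w))\}$ on a closed ball that contains $x(H)$, and let $g=+\infty$ outside this ball. By \eqref{interp}, $g(x(w))=\gamma(w)$ and $\pi(w)$ is a subgradient of $g$ at $x(w)$. As $x(w)+\pi(w)=w$, this means that $P_g(w)=x(w)$ for all $w\in H$. Consequently,
    \[
        |e_1^TP_g(\eps)-\chi(\eps)/2|\le\tfrac32\|\eps-w\|\qquad\text{for all }w\in H.
    \]
    Choose $w=\eps-\eps_1e_1$ if $\|\eps\|\le R$ and $w=0$ otherwise, and let $R\to+\infty$. We obtain
    \[
        \tfrac12\sd\chi(\eps)\le S+\tfrac32(\E\eps_1^2)^{1/2}\le\tfrac52S.
    \]
    Taking the supremum over $\chi$ gives $\varsigma\le5S$.
\end{proof}

\subsection{On Rademacher noise}

The non-Gaussian version of \eqref{pathak} involves only convex Lipschitz functions. For Rademacher noise these have bounded variance, so that $\E|\hr-t_f|=O(\sqrt{t_f})$; see \cite{pathak}. The next example shows that this order is attained for arbitrarily large $t_f$. In particular, the supremum defining $\varsigma$ cannot be restricted to convex functions in Theorem~\ref{thm:variance}.

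\begin{proposition}
    \label{prop:rademacher}
    Let $n=2k$, $\X=I_{n\times n}$, $\beta^*=0$, and let $\eps$ be uniform on $\{-1,1\}^n$. There is an absolute constant $c>0$ such that, for all large $k$, the least-squares estimator over some polytope $K\ni0$ satisfies
    \[
        0.9\sqrt k\le t_f\le1.2\sqrt k,
        \qquad
        \E|\hr-t_f|\ge c\sqrt{t_f}.
    \]
\end{proposition}
\begin{proof}
    Split $\xi\in\{-1,1\}^n$ into two blocks $(\xi^{(1)},\xi^{(2)})$ of length $k$. Define
    \[
        \vartheta=\vartheta(\xi)=\Big|\frac1k\sum_{i=1}^k\xi_i\Big|^{1/2}\in[0,1],
        \qquad
        x(\xi)=\Big(\big(1-\tfrac12\cos\vartheta\big)\xi^{(1)},\ \big(1-\tfrac12\sin\vartheta\big)\xi^{(2)}\Big).
    \]
    Let $K$ be the convex hull of $0$ and of all the points $x(\xi)$. We claim that $x(\xi)$ is the projection of $\xi$ onto $K$, that is, $(\xi-x(\xi))^T(u-x(\xi))\le0$ for all $u\in K$. This is clear for $u=0$. For $u=x(\xi')$, let $\vartheta'=\vartheta(\xi')$ and let $d$ be the Hamming distance between the first blocks of $\xi$ and $\xi'$. Bounding the inner product of the second blocks by $k$ gives
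    \[
        (\xi-x(\xi))^T(x(\xi')-x(\xi))\le\frac k4\big(1-\cos(\vartheta-\vartheta')\big)-d\big(1-\tfrac12\cos\vartheta'\big)\cos\vartheta.
    \]
    Since $(\vartheta-\vartheta')^2\le|\vartheta^2-\vartheta'^2|\le2d/k$, the first term is at most $d/4$. Since $\cos1>1/2$, the subtracted term is at least $d/4$. This proves the claim.

    It follows that $\hr^2=k(9/4-\cos\vartheta-\sin\vartheta)$, which lies in $[0.83k,1.25k]$. Each $F(\cdot,\xi)$ increases before $\hr(\xi)$ and decreases after it, so $t_f$ lies between the extreme values of $\hr$. This gives the bounds on $t_f$. Finally, $\hr=\sqrt k\,\big(\sqrt5/2-\vartheta/\sqrt5+O(\vartheta^2)\big)$. By the central limit theorem, $k^{-1/4}(\sqrt{5k}/2-\hr)$ converges in distribution to $\sqrt{|Z|/5}$ with $Z\sim N(0,1)$. The limit is not constant, so $\inf_{a\in\R}\E|\hr-a|$ is at least of order $k^{1/4}$.
\end{proof}

\section{Gaussian noise and comparison with a normal variable}
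\label{s:gaussian}

In this section $\eps\sim N(0,\sigma^2I_{n\times n})$ and $Z\sim N(0,1)$. Theorem~\ref{thm:variance} then reads $\E(\hr-t_f)^2\le\sigma^2$. The same comparison holds for all convex non-decreasing functions of the deviation.

\begin{theorem}
    \label{thm:main}
    For every convex non-decreasing function $\Psi:[0,+\infty)\to[0,+\infty)$,
    \begin{equation}
        \E\,\Psi(|\hr-t_f|)\le\E\,\Psi(\sigma|Z|).
    \end{equation}
    In particular, $\E|\hr-t_f|^q\le\sigma^q\,\E|Z|^q$ for all $q\ge1$.
\end{theorem}

The next theorem is the direct replacement for \eqref{old}.

\begin{theorem}
    \label{thm:location}
    If $m$ is the median of $\hr$, then
    \begin{equation}
        \label{median-mean}
        |m-t_f|\le\frac\sigma{\sqrt3},
        \qquad
        -\frac\sigma{\sqrt{2\pi}}\le\E\hr-t_f\le\frac\sigma{\sqrt\pi}.
    \end{equation}
    Furthermore, for all $x>0$,
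    \begin{equation}
        \label{tails}
        \PP(\hr\ge t_f+\sigma x)\le e^{-x^2/2},
        \qquad
        \PP(\hr\le t_f-\sigma x)\le e^{-x^2/2}.
    \end{equation}
\end{theorem}

Both proofs are deferred to the end of this section. The bounds \eqref{tails} are those that Gaussian concentration provides around the unknown mean of $\hr$, so nothing is lost by centering at $t_f$. By \eqref{median-mean}, both left hand sides in \eqref{old} are at most $\min(0.76\sqrt\sigma,\,0.58\,\sigma/\sqrt{t_f})$. Writing $\E\hr^2-t_f^2=2t_f\E(\hr-t_f)+\E(\hr-t_f)^2$, we also get
\begin{equation}
    \label{risk}
    -\sqrt{2/\pi}\;\sigma t_f\le\E\hr^2-t_f^2\le(2/\sqrt\pi)\,\sigma t_f+\sigma^2.
\end{equation}
The remainder in the corresponding formulas of \cite[Corollary 1.2]{chatterjee} and \cite[Section 5]{bellec} is of order $\sigma^{1/2}t_f^{3/2}+\sigma^2$. When $t_f$ is much smaller than $\sigma$, the bound $O(t_f)$ in \eqref{pathak} remains the better one.

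Replacing $(\X,h)$ by $(\X/\sigma,h/\sigma^2)$, we assume for the rest of the section that $\sigma=1$. Let $\phi$ and $\bPhi$ be the density and the upper tail of $Z$, and let
\[
    L(z)\coloneqq\E(Z-z)_+,\qquad L_0\coloneqq L(0)=1/\sqrt{2\pi}.
\]
The function $L$ is a decreasing convex bijection from $\R$ onto $(0,+\infty)$. It satisfies $L'=-\bPhi$ and $L(-z)=L(z)+z$. Define also
\[
    \rho(\xi)\coloneqq\hr(\xi)-t_f,\qquad A_+\coloneqq\E\rho_+,\qquad A_-\coloneqq\E\rho_-.
\]
Inside expectations and probabilities, functions of $\xi$ are evaluated at $\eps$.

\subsection{On the slope of $F$ at $t_f$}

Lemma~\ref{lemma:slope} provides a measurable function $v$ with $\E v=0$, and a set $\mathcal E\subset\R^n$ of full measure, such that
\begin{equation}
    \label{super}
    F(s,\xi)\le F(t_f,\xi)+v(\xi)(s-t_f)-(s-t_f)^2/2,
    \qquad\forall s\in I,\ \xi\in\mathcal E.
\end{equation}
If $F(\cdot,\xi)$ is differentiable at $t_f>t_c$, then $v(\xi)$ is its derivative there.

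\begin{proposition}
    \label{prop:pair}
    For all $\xi\in\mathcal E$ and $\xi'\in\R^n$,
    \begin{gather}
        \rho_+(\xi)\le v_+(\xi),\qquad\rho_-(\xi)\le v_-(\xi),\label{P1}\\
        \rho(\xi)^2+\rho(\xi')^2-2v(\xi)\rho(\xi')\le\|\xi-\xi'\|^2,\label{P2}\\
        4\,v_+(\xi)\,\rho_-(\xi')\le\|\xi-\xi'\|^2.\label{P3}
    \end{gather}
\end{proposition}
\begin{proof}
    By Proposition~\ref{prop:known}(iii), $Q^*(\xi)-F(t_f,\xi)\ge\rho(\xi)^2/2$. Adding this to \eqref{super} gives
    \[
        W_s(\xi)^2\ge\rho(\xi)^2+(s-t_f)^2-2v(\xi)(s-t_f).
    \]
    The choice $s=\hr(\xi)$ yields $v(\xi)\rho(\xi)\ge\rho(\xi)^2$, hence \eqref{P1}. For $s=\hr(\xi')$ we have $W_s(\xi')=0$, so $|W_s(\xi)|\le\|\xi-\xi'\|$ by Proposition~\ref{prop:lip}. This is \eqref{P2}.

    For \eqref{P3}, we may assume that $v(\xi)>0$ and $\rho(\xi')<0$. Write $t=t_f>0$, $\kappa=1+v(\xi)/t$ and $M=F(t,\xi)+t^2/2$. For $\beta\in\dom h$, inequality \eqref{super} at $s=\|u_\beta\|$ gives
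    \begin{equation}
        \label{lagrange}
        \xi^Tu_\beta-h(\beta)\le M+\kappa t(\|u_\beta\|-t)\le M+\kappa(\|u_\beta\|^2-t^2)/2.
    \end{equation}
    Choose $\beta_j\in\dom h$ such that $\|u_{\beta_j}\|\le t$, $\ \xi^Tu_{\beta_j}-h(\beta_j)\to M$, and $u_{\beta_j}$ converges to some $u$. Let $\beta'=\hbeta(\xi')$ and $u'=\hu(\xi')$. Proposition~\ref{prop:known}(i) at $\xi'$ can be written as
    \[
        h(\beta_j)-h(\beta')\ge(\xi'-u')^T(u_{\beta_j}-u').
    \]
    Apply \eqref{lagrange} to $(1-\theta)\beta_j+\theta\beta'$, use the convexity of $h$ and the last display, and let $j\to\infty$. We obtain
    \[
        \theta\,(\xi-\xi'+u')^T(u'-u)\le\kappa\big(\|u+\theta(u'-u)\|^2-t^2\big)/2,
        \qquad\forall\theta\in[0,1].
    \]
    At $\theta=0$ this forces $\|u\|=t$. Dividing by $\theta$ and letting $\theta\to0$ then gives
    \[
        (\xi-\xi')^T(u-u')\ge\|u-u'\|^2+(\kappa-1)u^T(u-u')\ge\|u-u'\|^2+v(\xi)\rho_-(\xi'),
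    \]
    where we used $u^T(u-u')\ge t(t-\|u'\|)$. Since $a^Tb-\|b\|^2\le\|a\|^2/4$, inequality \eqref{P3} follows.
\end{proof}

The Lipschitz property of $\rho$, the identity $\E v=0$ and the inequalities \eqref{P1}--\eqref{P2} are unchanged if $(\rho,v)$ is replaced by $(-\rho,-v)$. So whatever we deduce from them for $\rho$ also holds for $-\rho$. We refer to this as \emph{symmetry}. The asymmetric inequality \eqref{P3} is needed only for the optimal lower bound on $\E\hr$.

\begin{proposition}
    \label{prop:A}
    We have $A_+(A_++A_-)\le2L_0^2$ and $A_-\le L_0$.
\end{proposition}
\begin{proof}
    Let $\xi\in\mathcal E$ and $\xi'\in\R^n$. We claim that
    \[
        2\rho_+(\xi')\big(v_-(\xi)+\rho_-(\xi)\big)\le\|\xi-\xi'\|^2.
    \]
    If the left hand side is not zero, then $\rho(\xi')>0$, and $v(\xi)<0$ by \eqref{P1}. The claim then follows from \eqref{P2} and $\rho(\xi)^2+\rho(\xi')^2\ge2\rho_-(\xi)\rho_+(\xi')$.

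    Apply Lemma~\ref{lemma:product} to $\rho_+$ and $(v_-+\rho_-)/2$, with the second function set to zero outside $\mathcal E$. This gives $A_+(\E v_-+A_-)\le2L_0^2$. In the same way, \eqref{P3} gives $A_-\,\E v_+\le L_0^2$. To conclude, observe that $\E v_-=\E v_+\ge\max(A_+,A_-)$ by $\E v=0$ and \eqref{P1}.
\end{proof}

\begin{proposition}
    \label{prop:level}
    If $x>0$ and $z\in\R$ satisfy $\PP(\rho\ge x)\ge\bPhi(z)$, then
    \begin{align}
        x^2\big(1+\bPhi(z)\big)&\le\E(z-Z)_+^2,\label{level1}\\
        2xA_+&\le\E\big((z-Z)_+^2-x^2\big)_+.\label{level2}
    \end{align}
\end{proposition}
\begin{proof}
    Let $B=\{\xi:\rho(\xi)\ge x\}$, a nonempty closed set, and let $d(\xi)=\dist(\xi,B)$. If $\xi\in\mathcal E\setminus B$, a nearest point $\xi'\in B$ satisfies $\rho(\xi')=x$, and \eqref{P2} gives $2xv(\xi)\ge x^2-d(\xi)^2$. If $\xi\in\mathcal E\cap B$, then $v(\xi)\ge x$ by \eqref{P1}. Thus, on $\mathcal E$,
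    \[
        2xv\ge x^2(1+\mathbf 1_B)-d^2
        \qquad\text{and}\qquad
        2xv_-\le(d^2-x^2)_+.
    \]
    By the isoperimetric inequality \eqref{iso}, $d(\eps)$ is stochastically smaller than $(z-Z)_+$. Take expectations and use $\E v=0$ and $\E v_-\ge A_+$.
\end{proof}

\subsection{Proofs of the two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:location}]
    If $m>t_f$, then \eqref{level1} with $x=m-t_f$ and $z=0$ gives $3x^2/2\le1/2$. The case $m<t_f$ follows by symmetry. For the mean, $-A_-\le\E\rho\le A_+$, and Proposition~\ref{prop:A} gives $A_-\le1/\sqrt{2\pi}$ and $A_+\le1/\sqrt\pi$.

    For the tail bounds, we first observe that
    \begin{equation}
        \label{hazard}
        \E(z-Z)_+^2\le2\log\big(1/\bPhi(z)\big),\qquad\forall z\in\R.
    \end{equation}
    Both sides vanish at $-\infty$. Their derivatives are $2\E(z-Z)_+=2\E\max(Z,z)$ and $2\phi(z)/\bPhi(z)=2\E[Z\mid Z>z]$, and the first is at most the second. By \eqref{level1} and \eqref{hazard}, every $z$ such that $\bPhi(z)\le\PP(\rho\ge x)$ satisfies $\bPhi(z)\le e^{-x^2/2}$. Hence $\PP(\rho\ge x)\le e^{-x^2/2}$, and the lower tail follows by symmetry.
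\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Each $\Psi$ as in the statement is a constant plus a positive mixture of the functions $y\mapsto(y-x)_+$ with $x\ge0$. By continuity at $x=0$, it is enough to prove that
    \begin{equation}
        \label{stoploss}
        \E(\rho-x)_++\E(-\rho-x)_+\le2L(x),\qquad\forall x>0.
    \end{equation}
    Fix $x>0$. There is nothing to prove if both terms are at most $L(x)$. By symmetry, we may therefore write
    \[
        \E(\rho-x)_+=L(x-\theta),\qquad\E(-\rho-x)_+=L(x+\theta'),
    \]
    with $\theta>0$ and $\theta'\in\R\cup\{+\infty\}$, where $L(+\infty)=0$. Lemma~\ref{lemma:shift}, applied to $\rho$ and to $-\rho$, gives
    \begin{equation}
        \label{shift}
        \PP(\rho\ge x)\ge\bPhi(x-\theta),\qquad A_+\ge L(-\theta),\qquad A_-\ge L(\theta').
    \end{equation}
    We show that $\theta$ is small and that $\theta'$ is large enough to compensate for it.

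    \emph{Step 1: $\theta<0.3$ and $\theta'\ge(1+\sqrt2)\theta$.}
    By Proposition~\ref{prop:A}, $L(-\theta)\le A_+\le\sqrt2L_0<0.565$. Taylor's formula gives $L(-0.3)\ge L_0+0.15+0.045\,\phi(0.3)>0.566$, so $\theta<0.3$.

    For the second claim we may assume that $\theta'$ is finite. By convexity, $L(z)\ge L_0-z/2$ for all $z$. Proposition~\ref{prop:A} and \eqref{shift} then give
    \[
        2L_0+\frac{\theta-\theta'}2\le A_++A_-\le\frac{2L_0^2}{L_0+\theta/2}.
    \]
    Rearranging and using $L_0+\theta/2\le A_+\le\sqrt2L_0$, we get
    \[
        \frac{\theta'-\theta}2\ge\frac{L_0\theta}{L_0+\theta/2}\ge\frac\theta{\sqrt2}.
    \]

    \emph{Step 2: a bound on $x\theta$.}
    Apply \eqref{level2} with $z=x-\theta$. With $Y=-Z-\theta$, its right hand side equals
    \[
        \E[Y_+^2+2xY_+]=\E(Z-\theta)_+^2+2xL(\theta).
    \]
    Its left hand side is at least $2xL(-\theta)=2xL(\theta)+2x\theta$. Hence $2x\theta\le\E(Z-\theta)_+^2$. As a function of $\theta\ge0$, the last expectation has value $1/2$ and derivative $-2L_0$ at zero, and its second derivative is $2\bPhi(\theta)\le1$. Therefore
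    \begin{equation}
        \label{xtheta}
        x\theta\le1/4-L_0\theta+\theta^2/4.
    \end{equation}

    \emph{Step 3: conclusion.}
    The function $L(z)=\int_0^\infty y\,\phi(z+y)\,dy$ is log-concave, as a marginal of a log-concave function \cite{prekopa}. The ratio $L(z)/\phi(z)=\int_0^\infty ye^{-zy-y^2/2}dy$ is log-convex by H\"older's inequality. So $\mu\coloneqq-(\log L)'$ satisfies $0\le\mu'\le1$, and $\mu(0)=\sqrt{\pi/2}$. Let $a\coloneqq\log(L(x-\theta)/L(x))>0$. By \eqref{xtheta} and $\theta<0.3$,
    \[
        a\le\theta\mu(x)\le x\theta+\theta\sqrt{\pi/2}\le\frac14+\big(\sqrt{\pi/2}-L_0\big)\theta+\frac{\theta^2}4<0.53.
    \]
    By Step 1 and log-concavity, $L(x+\theta')\le L(x)e^{-(1+\sqrt2)a}$. The left hand side of \eqref{stoploss} is thus at most
    \[
        L(x)\big(e^a+e^{-(1+\sqrt2)a}\big).
    \]
    The bracket is convex in $a$, equals $2$ at $a=0$, and is less than $1.70+0.28$ at $a=0.53$. It is therefore at most $2$, which proves \eqref{stoploss}.
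\end{proof}

\section{Sharpness for the Lasso in dimension one}
\label{s:lasso}

Let $n=p=1$, $\X=1$ and $\eps\sim N(0,\sigma^2)$ with $\sigma$ fixed. For a closed interval $J$, let $\delta_J$ be zero on $J$ and $+\infty$ elsewhere.

\begin{proposition}
    \label{prop:examples}
    Let $h(\beta)=\lambda|\beta|+\delta_J(\beta)$ and $\beta^*=2\lambda$. As $\lambda\to+\infty$, the difference $\hr-t_f$ converges almost surely and in $L^2$
    \begin{enumerate}[label=(\roman*)]
        \item to $-\eps$ if $J=\R$,
        \item to $-\eps_+$ if $J=[\lambda,2\lambda]$,
        \item to $\eps_-$ if $J=[0,\lambda]$.
    \end{enumerate}
    If instead $h=\delta_{[0,+\infty)}$ and $\beta^*=0$, then $m=0$ and $t_f=\sigma/\sqrt{2\pi}$.
\end{proposition}

By (i) and Fatou's lemma, the bound of Theorem~\ref{thm:main} is optimal for every $\Psi$. The same example shows that the constant $1$ in front of $\varsigma^2$ in Theorem~\ref{thm:variance} and the exponent in \eqref{tails} are optimal. By (ii), so are the constants in the lower bounds on $\E\hr$ in \eqref{median-mean} and on $\E\hr^2$ in \eqref{risk}.

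We do not determine the best constants in the other two inequalities of \eqref{median-mean}. By (iii) and the last example, neither $1/\sqrt\pi$ nor $1/\sqrt3$ can be replaced by a number below $1/\sqrt{2\pi}$. Both are thus within a factor $1.45$ of the truth.

\begin{proof}
    For $\beta\in J$ with $\beta\ge0$, and $w=\beta^*-\beta$, we have $\eps(\beta-\beta^*)-h(\beta)=(\lambda-\eps)w-2\lambda^2$. The values of $f'$ below follow from this identity, and the values of $t_f$, for large $\lambda$, follow by concavity.

    In case (i), $f'(t)=\E|\lambda-\eps|-t$ on $(0,2\lambda)$, so $t_f=\E|\lambda-\eps|$. In case (ii), $f'(t)=\E(\lambda-\eps)_+-t>0$ on $(0,\lambda)$ and $f'(t)=-t$ for $t>\lambda$, so $t_f=\lambda$. In case (iii), $t_c=\lambda$ and $f'(t)=\E(\lambda-\eps)_+-t$ on $(\lambda,2\lambda)$, so $t_f=\E(\lambda-\eps)_+$. In all three cases $t_f-\lambda\to0$.

    On the event $\{|\eps|\le\lambda\}$, the difference $\hr-\lambda$ equals $-\eps$, $-\eps_+$ and $\eps_-$ respectively. Moreover $|\hr-\lambda|\le|\eps|$ always, by Proposition~\ref{prop:known}(ii), so dominated convergence applies. In the last example, $\hr=\eps_+$ and $f(t)=t\,\E\eps_+-t^2/2$.
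\end{proof}

\appendix

\section{The maximizer of $f$}

We write $\partial^+$ and $\partial^-$ for the right and left derivatives in $t$. By concavity and monotone convergence, $\partial^\pm f(t)=\E\,\partial^\pm F(t,\eps)$ for all $t>t_c$.

\begin{lemma}
    \label{lemma:existence}
    The function $f$ has a unique maximizer $t_f\in I$.
\end{lemma}
\begin{proof}
    The function $f$ is finite and strongly concave on $I$, and $f(t)\le t\,\E\|\eps\|-t^2/2$. Only its behavior near $t_c$ needs attention.

    Suppose first that $\hr(\xi)>t_c$ for all $\xi$. As $t\downarrow t_c$, the derivative $\partial^+F(t,\xi)$ increases to a positive, possibly infinite, limit. So does $\partial^+f(t)$ by monotone convergence. Thus $f$ is increasing near $t_c$ and attains its maximum in $(t_c,+\infty)$.

    Otherwise $\hr(\xi_0)=t_c$ for some $\xi_0$. Then $t_c\in I$, and $u_0=\hu(\xi_0)$ has minimal norm in the convex set $\{u_\beta:\beta\in\dom h\}$. So $\|u_\beta-u_0\|^2\le\|u_\beta\|^2-t_c^2$ for $\beta\in\dom h$. For $t\ge t_c$, it follows that
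    \[
        F(t,\xi)\le Q^*(\xi_0)+(\xi-\xi_0)^Tu_0+\|\xi-\xi_0\|\sqrt{t^2-t_c^2}.
    \]
    The first two terms add up to $Q(\hbeta(\xi_0),\xi)\le F(t_c,\xi)$. Taking expectations shows that $f$ is upper semicontinuous at $t_c$, so it attains its maximum on $[t_c,+\infty)$.
\end{proof}

\begin{lemma}
    \label{lemma:slope}
    There are a measurable function $v$ with $\E v(\eps)=0$ and a Borel set $\mathcal E$ with $\PP(\eps\in\mathcal E)=1$ such that \eqref{super} holds.
\end{lemma}
\begin{proof}
    The function $s\mapsto F(s,\xi)+(s-t_f)^2/2$ is concave and has the same one-sided derivatives at $t_f$ as $F(\cdot,\xi)$. If $t_f>t_c$, then \eqref{super} holds for any $v(\xi)$ between $\partial^+F(t_f,\xi)$ and $\partial^-F(t_f,\xi)$. Since $\partial^+f(t_f)\le0\le\partial^-f(t_f)$, some fixed convex combination of these two derivatives has mean zero.

    If $t_f=t_c$, let $v_0(\xi)=\partial^+F(t_c,\xi)$, which is at least $-t_c$. By monotone convergence, $\E v_0=\partial^+f(t_c)\le0$, so $v_0$ is finite on a set $\mathcal E$ of full measure. Take $v=v_0-\E v_0$. Then \eqref{super} holds because $v\ge v_0$ and $s\ge t_f$ for all $s\in I$.
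\end{proof}

\section{Two Gaussian lemmas}

Here $\eps\sim N(0,I_{n\times n})$. The Gaussian isoperimetric inequality \cite{borell,st} states that, for every Borel set $B\subset\R^n$, every $z\in\R$ and every $d\ge0$,
\begin{equation}
    \label{iso}
    \PP(\eps\in B)\ge\bPhi(z)
    \quad\Longrightarrow\quad
    \PP\big(\dist(\eps,B)\le d\big)\ge\bPhi(z-d).
\end{equation}
For a measurable $a:\R^n\to\R$, define $q_a(z)\coloneqq\inf\{y:\PP(a(\eps)>y)\le\bPhi(z)\}$. The function $q_a$ is non-decreasing, $q_a(Z)$ has the law of $a(\eps)$, and $\PP(a(\eps)\ge q_a(z))\ge\bPhi(z)$. If $a$ is 1-Lipschitz, then \eqref{iso} applied to the sublevel sets of $a$ shows that $q_a$ is 1-Lipschitz.

\begin{lemma}
    \label{lemma:shift}
    Let $a$ be 1-Lipschitz, $x>0$ and $\theta\in\R$. If $\E(a(\eps)-x)_+=L(x-\theta)$, then $\PP(a(\eps)\ge x)\ge\bPhi(x-\theta)$ and $\E a_+(\eps)\ge L(-\theta)$.
\end{lemma}
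\begin{proof}
    If $q_a(x-\theta)=x-\eta$ with $\eta>0$, then $(q_a(z)-x)_+\le(z-x+\theta-\eta)_+$ for all $z$. This would give $\E(a(\eps)-x)_+\le L(x-\theta+\eta)<L(x-\theta)$. Hence $q_a(x-\theta)\ge x$, which proves the first claim. It also implies that $q_a(z)\ge\min(z+\theta,x)$ for all $z$. Therefore
    \[
        \E a_+=\E\min(a_+,x)+\E(a-x)_+\ge\E\min\big((Z+\theta)_+,x\big)+L(x-\theta)=L(-\theta).\qedhere
    \]
\end{proof}

The next lemma is a multiplicative relative of Maurey's property $(\tau)$ \cite{maurey}. Like that property, it follows from the Pr\'ekopa--Leindler inequality \cite{prekopa}: if $g_0,g_1,g_2\ge0$ are measurable on $\R$ and $g_0(\frac{x+y}2)^2\ge g_1(x)g_2(y)$ for all $x,y$, then $(\int g_0)^2\ge\int g_1\int g_2$.

\begin{lemma}
    \label{lemma:product}
    Let $a,b\ge0$ be integrable functions such that $a(\xi)b(\xi')\le\|\xi-\xi'\|^2/4$ for all $\xi,\xi'\in\R^n$. Then $\E a(\eps)\,\E b(\eps)\le1/(2\pi)$.
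\end{lemma}
\begin{proof}
    Let $x,y\in\R$. The sets $\{a\ge q_a(x)\}$ and $\{b\ge q_b(y)\}$ have Gaussian measure at least $\bPhi(x)$ and $\bPhi(y)$. For $d>(x+y)_+$ we have $\bPhi(x-d)+\bPhi(y)>1$. So by \eqref{iso} the distance between these two sets is at most $(x+y)_+$, and therefore $q_a(x)q_b(y)\le(x+y)_+^2/4$. With $w=(x+y)/2$, the log-concavity of $\phi$ gives
    \[
        q_a(x)\phi(x)\cdot q_b(y)\phi(y)\le\big(w_+\phi(w)\big)^2.
    \]
    The Pr\'ekopa--Leindler inequality yields $\E a(\eps)\,\E b(\eps)\le(\E Z_+)^2=1/(2\pi)$.
\end{proof}

\end{document}
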